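\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cI}{\operatorname{c-Ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\smin}{\sigma_{min}}
\newcommand{\Jm}{J_{max}}
\newcommand{\km}{\kappa_{max}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Generic smooth representations\\ and the mirabolic subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(J,\lambda)$ be a Bushnell--Kutzko type for a Bernstein component $\Omega$ of $GL_n(F)$, with $F$ a non-archimedean local field. Pyvovarov proved that the Schneider--Zink representation $\smin(\lambda)$ occurs once in each generic irreducible representation in $\Omega$, and in no other irreducible representation. We give a short proof. A comparison with an auxiliary supercuspidal representation on the mirabolic subgroup bounds the multiplicity by the dimension of the Whittaker space. A count in one induced representation then turns the bound into an equality.
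\end{abstract}

\tableofcontents

\section{Introduction}

This note is about recognizing the generic representations of $G=GL_n(F)$, for $F$ a non-archimedean local field, from their restriction to a maximal compact subgroup $K$. An irreducible smooth representation is \textit{generic} if it has a non-zero linear form transforming by a nondegenerate character $\psi$ under a maximal unipotent subgroup $U$.

Let $\rho$ be an irreducible supercuspidal representation of the Levi factor $M$ of a parabolic subgroup $P$. The irreducible representations in the Bernstein component $\Omega=[M,\rho]_G$ are the composition factors of the normalized induced representations $i_P^G(\rho\otimes\chi)$, where $\chi$ runs over the unramified characters of $M$. Bushnell and Kutzko \cite{BK93,BK98,BK99} attach to $\Omega$ a \textit{type} $(J,\lambda)$. Here $\lambda$ is an irreducible representation of a compact open subgroup $J\subset K$, and an irreducible representation of $G$ contains $\lambda$ exactly when it lies in $\Omega$.

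Schneider and Zink \cite{SZ} label the irreducible summands of $\Ind_J^K\lambda$ by partition-valued functions. The summand with the minimal label is written $\smin(\lambda)$, and its construction is recalled below. For the trivial character of an Iwahori subgroup, it is inflated from the Steinberg representation of $GL_n$ over the residue field. Our aim is a simple proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{Pyv}}]\label{main}
For every irreducible smooth representation $\pi$ of $G$,
\[
\dim\Hom_K(\smin(\lambda),\pi)=
\begin{cases}
1&\text{if $\pi$ is generic and lies in $\Omega$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

The proof in \cite{Pyv} transports both $\smin(\lambda)$ and the classification by segments to the Iwahori case, where a theorem of Reeder \cite[section 7.2]{Ree} applies. Multiplicity one is obtained separately, from the Bernstein centre.

Two other approaches give closely related statements for all of these components. M\'inguez and S\'echerre \cite[section 8]{MS} define residually nondegenerate representations, using functors to finite general linear groups that commute with parabolic induction. In the course of their classification by multisegments they show that, for $GL_n(F)$, these are the generic ones. Chan and Savin \cite{CS} show that, for a simple type, the Hecke module of the Gelfand--Graev representation is induced from the sign character of the finite Hecke algebra. They use projectivity and finite generation of this module, Swan's theorem, and a classification of the Hecke module structures on a Laurent polynomial ring. For recent work on the Iwahori case for other groups, see \cite{Luo,Wan}.

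The argument given here runs as follows. For a simple type, $\smin(\lambda)$ is induced from $\km\otimes st$, where $st$ is a nondegenerate representation of a finite general linear group. If we replace $st$ by any \emph{cuspidal} representation $\tau'$ of that finite group, we get the type of a supercuspidal representation of $G$, which in general lies outside $\Omega$. On the finite mirabolic subgroup, $\tau'$ embeds in $st$. On the mirabolic subgroup of $G$, the supercuspidal representation represents the Whittaker functor. Hence the multiplicity of $\smin(\lambda)$ in any representation is at most the dimension of its Whittaker space. The opposite inequality is easy for $i_P^G(\rho\otimes\chi)$, so equality holds for each of its composition factors.

This proves the criterion and multiplicity one together. We use neither the Iwahori case, nor the presentation of affine Hecke algebras, nor segments, nor the Bernstein centre. From \cite{SZ} we take only the construction of $\smin(\lambda)$ as an irreducible summand of $\Ind_J^K\lambda$, and no result on where it occurs. Hecke algebras appear only in the last, formal step from simple to semi-simple types.

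The idea of restricting a supercuspidal type to the mirabolic subgroup comes from the work of Bushnell--Henniart \cite{BH} and Pa\v{s}k\={u}nas--Stevens \cite{PS} on explicit Whittaker functions. Lemma \ref{kirillov} is a weak form of what is known from there, and we include its proof. The final count is also a familiar device; compare \cite[section 8]{Wan}. The step that appears to be new is Lemma \ref{upper}, where a supercuspidal type is used to control an arbitrary simple type.

\subsection*{Notation}

As in \cite{Pyv}, the coefficient field $C$ is algebraically closed of characteristic zero and is identified with $\mathbb{C}$. All representations are smooth. For a finite extension $E$ of $F$, the symbols $\mathcal{O}_E$, $\varpi_E$ and $k_E$ denote its ring of integers, a uniformizer and its residue field.

For a representation $\pi$ of $G$, let $\pi_{U,\psi}$ be the largest quotient on which $U$ acts by $\psi$, and put
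\[
m(\pi)=\dim\Hom_K(\smin(\lambda),\pi),\qquad w(\pi)=\dim\pi_{U,\psi}.
\]
Both are additive in short exact sequences. All pairs $(U,\psi)$ are conjugate in $G$, so $w$ does not depend on the pair. An irreducible $\pi$ is generic if and only if $w(\pi)\neq0$.

A \textit{mirabolic subgroup} $D$ of $G$ is the stabilizer of a non-zero vector of $F^n$. Choose $U\subset D$ and put $\Gamma=\cI_U^D\psi$. We need three classical facts. (The references use the stabilizer of a linear form; the automorphism $g\mapsto{}^tg^{-1}$ exchanges the two conventions.)

\begin{itemize}
\item[(W1)] The representation $\Gamma$ is irreducible. Every irreducible supercuspidal representation $\pi'$ of $G$ satisfies $\pi'|_D\simeq\Gamma$ and $w(\pi')=1$. This is due to Gelfand and Kazhdan; see \cite[3.3, 3.5, 4.4]{BZ}. The same statements hold for a general linear group over a finite field and its irreducible cuspidal representations \cite{Gel}.

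\item[(W2)] For every representation $\pi$ of $D$ we have $\Hom_D(\Gamma,\pi)\simeq\pi_{U,\psi}$. This is the fact that $\Phi^+$ is left adjoint to $\Phi^-$ \cite[Proposition 3.2]{BZ}, applied $n-1$ times.

\item[(W3)] If $Q$ is a parabolic subgroup with Levi factor $\prod_i GL_{n_i}(F)$ and $\pi_i$ is an irreducible representation of $GL_{n_i}(F)$, then $w(i_Q^G(\bigotimes_i\pi_i))=\prod_i w(\pi_i)$. This is due to Rodier; see \cite[4.6]{BZ}.
\end{itemize}

\section{Simple types}\label{simple}

In this section $(J,\lambda)$ is a simple type. It comes with a field $E=F[\beta]\subset M_n(F)$, a factorization $R:=n/[E:F]=ef$, and an irreducible cuspidal representation $\tau$ of $GL_f(k_E)$. We first recall the construction of $\smin(\lambda)$ from \cite[section 5]{SZ}.

One takes a suitable $\mathcal{O}_E$-lattice $\LL$ in $F^n$, the hereditary order $\mathfrak{A}_{max}$ of the lattice chain $(\varpi_E^i\LL)_{i\in\mathbb{Z}}$, and the group
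\[
\Jm=J(\beta,\mathfrak{A}_{max})=\Aut_{\mathcal{O}_E}(\LL)\,\Jm^1\subset K,
\]
equipped with a $\beta$-extension $\km$. The group $\Jm$ stabilizes each $\varpi_E^i\LL$, and $\Jm^1\subset U^1(\mathfrak{A}_{max})$ acts trivially on $\overline{\LL}=\LL/\varpi_E\LL$. The action on $\overline{\LL}$ gives the identification
\[
\Jm/\Jm^1=\overline{G}:=\Aut_{k_E}(\overline{\LL})\simeq GL_R(k_E),
\]
through which we inflate representations of $\overline{G}$ to $\Jm$. In level zero, $E=F$, $\Jm=K$ and $\km$ is trivial. Let $st$ be the nondegenerate irreducible representation of $\overline{G}$ with cuspidal support $\tau^{\otimes e}$. By definition,
\begin{equation}\label{defsimple}
\smin(\lambda)=\Ind_{\Jm}^K(\km\otimes st).
\end{equation}
Since this is irreducible, so is $\km\otimes st$.

Now choose any irreducible cuspidal representation $\tau'$ of $\overline{G}$; every finite general linear group has one \cite{Gre}. The pair $(\Jm,\km\otimes\tau')$ is a maximal simple type, by the definition \cite[(5.5.10)]{BK93}. Hence, by \cite[(6.2.2), (6.2.3)]{BK93}, it extends to a representation $\Lambda$ of the group $E^\times\Jm$ such that
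\[
\pi'=\cI_{E^\times\Jm}^G\Lambda
\]
is irreducible and supercuspidal. Choose also a vector $v\in\LL\setminus\varpi_E\LL$. Let $D$ be its stabilizer in $G$, and put $D_0=D\cap\Jm$.

\begin{lemma}\label{kirillov}
We have $\cI_{D_0}^D(\km\otimes\tau')\simeq\Gamma$.
\end{lemma}

\begin{proof}
An element of $\varpi_E^i\Jm$ sends $v$ into $\varpi_E^i\LL\setminus\varpi_E^{i+1}\LL$, so it can fix $v$ only if $i=0$. Thus $D\cap E^\times\Jm=D_0$. The functions in $\pi'$ supported on the open double coset $E^\times\Jm D$ form a non-zero $D$-subrepresentation, and restricting them to $D$ identifies it with $\cI_{D_0}^D(\km\otimes\tau')$. By (W1), $\pi'|_D\simeq\Gamma$ is irreducible, so this subrepresentation is all of $\pi'|_D$.
\end{proof}

\begin{lemma}\label{upper}
For every representation $\pi$ of $G$ we have $m(\pi)\leq w(\pi)$.
\end{lemma}

\begin{proof}
The image of $v$ in $\overline{\LL}$ is non-zero. Its stabilizer $\overline{D}$ is a mirabolic subgroup of $\overline{G}$ and contains the image of $D_0$. By (W1) over $k_E$, the restriction $\tau'|_{\overline{D}}$ is induced from a nondegenerate character of a maximal unipotent subgroup. As $st$ is nondegenerate, Frobenius reciprocity gives a non-zero $\overline{D}$-map $u:\tau'\to st$. Therefore
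\[
1\otimes u:\km\otimes\tau'\longrightarrow\km\otimes st
\]
is a non-zero $D_0$-map. Every non-zero $\Jm$-map $\phi:\km\otimes st\to\pi$ is injective, because its source is irreducible, and so $\phi\circ(1\otimes u)\neq0$. This gives the injection in
\begin{align*}
\Hom_K(\smin(\lambda),\pi)&\simeq\Hom_{\Jm}(\km\otimes st,\pi)\\
&\hookrightarrow\Hom_{D_0}(\km\otimes\tau',\pi)\simeq\Hom_D(\Gamma,\pi)\simeq\pi_{U,\psi}.
\end{align*}
The first two isomorphisms are Frobenius reciprocity for the open subgroups $\Jm\subset K$ and $D_0\subset D$, combined with (\ref{defsimple}) and Lemma \ref{kirillov} respectively. The last one is (W2).
\end{proof}

\section{Generic representations}\label{generic}

Now let $(J,\lambda)$ be the type of an arbitrary component $\Omega=[M,\rho]_G$. For an unramified character $\chi$ of $M$, write $I_\chi=i_P^G(\rho\otimes\chi)$; this representation has finite length. Being a summand of $\Ind_J^K\lambda$, the representation $\smin(\lambda)$ contains $\lambda$. Hence an irreducible $\pi$ with $m(\pi)\neq0$ lies in $\Omega$.

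\begin{lemma}\label{lower}
For every $\chi$ we have $m(I_\chi)\geq1=w(I_\chi)$.
\end{lemma}

\begin{proof}
The equality follows from (W1) and (W3). The representation $\cI_K^G\smin(\lambda)$ is non-zero and finitely generated, so it has an irreducible quotient $\pi_0$. By Frobenius reciprocity $m(\pi_0)\geq1$. Thus $\pi_0$ is a composition factor of some $I_{\chi_0}$, and $m(I_{\chi_0})\geq1$. Finally, $G=PK$ and unramified characters are trivial on compact subgroups, so $I_\chi|_K\simeq\Ind_{P\cap K}^K\rho$ does not depend on $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\pi$ lies in $\Omega$, so that it is a composition factor of some $I_\chi$. Then $w(\pi)\leq w(I_\chi)=1$, and it suffices to prove that $m(\pi)=w(\pi)$.

\medskip
\noindent\textbf{1. Simple types.} Let $\pi_1,\ldots,\pi_r$ be the composition factors of $I_\chi$, listed with multiplicity. By Lemma \ref{lower},
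\[
\sum_{j=1}^r\bigl(w(\pi_j)-m(\pi_j)\bigr)=w(I_\chi)-m(I_\chi)\leq0.
\]
By Lemma \ref{upper} no term of the sum is negative. So every term vanishes, and in particular $m(\pi)=w(\pi)$.

\medskip
\noindent\textbf{2. Semi-simple types.} We recall how $\lambda$ and $\smin(\lambda)$ are built from simple types, and check that $m$ and $w$ both factor accordingly. Write $\HH(G,\lambda)=\End_G(\cI_J^G\lambda)$. The functor $\MM_\lambda=\Hom_J(\lambda,-)$ is an equivalence from the component $\Omega$ to the category of right $\HH(G,\lambda)$-modules \cite[section 4]{BK98}. The elements supported in $K$ form the subalgebra $\HH(K,\lambda)=\End_K(\Ind_J^K\lambda)$.

Group together the blocks of $M$ on which the factors of $\rho$ agree up to unramified twist. This gives the Levi factor $L=G_1\times\cdots\times G_s$ of a parabolic subgroup $Q=LN$. As in \cite{SZ,Pyv}, $K\cap L=\prod_iK_i$ with $K_i$ maximal compact in $G_i$. The type $(J,\lambda)$ is a cover of a product $\lambda_L=\bigotimes_i\lambda_i$ of simple types of the $G_i$. (One may take these in the form of \cite[(7.2.17)]{BK93}; this does not change the representations they induce to $K_i$.) By \cite[1.5 and section 8]{BK99} and \cite[Corollary 8.4]{BK98}, there is an algebra isomorphism $t:\HH(L,\lambda_L)\to\HH(G,\lambda)$ with $\supp t(h)=J(\supp h)J$, under which
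\begin{equation}\label{cover}
\MM_\lambda(i_Q^G\pi_L)\simeq\MM_{\lambda_L}(\pi_L)
\end{equation}
naturally for $\pi_L$ in the component of $\lambda_L$. In particular $i_Q^G$ is an equivalence between the two components. So $\pi\simeq i_Q^G\pi_L$, where now $\pi_L=\bigotimes_i\pi_i$ with $\pi_i$ an irreducible representation of $G_i$ containing $\lambda_i$.

Since $J\subset K$, the map $t$ restricts to an isomorphism $\HH(K\cap L,\lambda_L)\simeq\HH(K,\lambda)$. The summands of $\Ind_J^K\lambda$ are labelled by transport along this isomorphism \cite[section 6]{SZ}. That is, $\smin(\lambda)$ is the summand with
\begin{equation}\label{defgeneral}
\MM_\lambda(\smin(\lambda))\simeq\MM_{\lambda_L}(\sigma_L),\qquad\text{where }\sigma_L=\textstyle\bigotimes_i\smin(\lambda_i).
\end{equation}
For any direct summand $\sigma$ of $\Ind_J^K\lambda$, the natural map
\[
\Hom_K(\sigma,\pi)\longrightarrow\Hom_{\HH(K,\lambda)}(\MM_\lambda(\sigma),\MM_\lambda(\pi))
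\]
is bijective. Indeed, for $\sigma=\Ind_J^K\lambda$ both sides are $\MM_\lambda(\pi)$, and bijectivity passes to direct summands. The same holds for $K\cap L$ and $\lambda_L$. Hence (\ref{cover}) and (\ref{defgeneral}) give $\Hom_K(\smin(\lambda),\pi)\simeq\Hom_{K\cap L}(\sigma_L,\pi_L)$. By the first case and (W3),
\[
m(\pi)=\prod_{i=1}^s\dim\Hom_{K_i}(\smin(\lambda_i),\pi_i)=\prod_{i=1}^sw(\pi_i)=w(\pi).\qedhere
\]
\end{proof}

The following remarks on the description (\ref{defgeneral}) are not used in the proof.

\begin{remark}
In \cite{Pyv} the passage to simple types is phrased by letting $K\cap N$ act trivially on $\smin(\lambda)$. This cannot be taken literally: for $n=2$ and two tame characters that differ on $\mathcal{O}_F^\times$, the representation $\smin(\lambda)$ is inflated from an irreducible principal series of $GL_2(k_F)$. For this reason we work with (\ref{defgeneral}).
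\end{remark}

\begin{remark}
The summand (\ref{defgeneral}) can be recognized without reference to $t$. Take every $\pi_i$ square-integrable. Then $\pi=i_Q^G\pi_L$ is tempered and generic, and its partition-valued function is the minimal one. Moreover $\MM_\lambda(\pi)$ is one-dimensional, by (\ref{cover}) and \cite[section 7.7]{BK93}, so exactly one irreducible summand of $\Ind_J^K\lambda$ occurs in $\pi$. By the proof above it is the one given by (\ref{defgeneral}). Thus (\ref{defgeneral}) agrees with the characterization of $\smin(\lambda)$ through tempered representations in \cite[section 6, Proposition 2]{SZ}.
\end{remark}

\end{document}
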